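# Parabolic minimality of harmonic functions: the Burdzy–Salisbury problems beyond Lipschitz tubes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $D\subsetneq\mathbb R^d$, $d\ge2$, be a domain. A *parabolic function* is a nonnegative solution of $\partial_tu=\frac12\Delta u$ on $D\times(-\infty,0)$. It is *minimal* if it is nonzero and dominates only its own multiples. It is *separated* if $u=e^{\lambda t}\phi(x)$. Burdzy and Salisbury [BS] posed two problems.

**Problem 1.** For which $D$ does the following hold?

> **(P)** For every minimal parabolic $u$, the $u$-transform of space-time Brownian motion is time-homogeneous if and only if its lifetime is infinite.

**Problem 2.** Which minimal harmonic functions are minimal as parabolic functions?

### Previous results

Write $x=(\tilde x,x^d)$ and $D_f=\{|\tilde x|<f(x^d)\}$. Suppose $f$ is Lipschitz, bounded at $+\infty$, and $\int^\infty f=\infty$. Theorem 1.3 of [BS] says that the Martin kernel at $+\infty$ is parabolically minimal if $\int^\infty f^3=\infty$. If $\int^\infty f^3<\infty$, the kernel splits into a one-parameter family of minimal parabolic functions, provided that $f^3$ is globally integrable or the Lipschitz constant is small.

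I know of no later improvement of this test. Problem 2 is posed again in [P2, §4]. Minimal parabolic functions are known to be separated under uniform Harnack inequalities [KT, P1]. Parabolic Martin boundaries are known under intrinsic ultracontractivity or a semismall perturbation condition [M, MM], where conditioned lifetimes are finite. Moments of conditioned lifetimes in simply connected domains are studied in [Da, GMV].

### New results

Let $\delta(x)=\operatorname{dist}(x,\partial D)$. Let $X$ be the path and $\zeta$ its lifetime. Write $P^x$, $P_h^x$, $P_u^{x,t}$ for the laws of killed Brownian motion and its transforms. Put
$$\mathcal A=\Big\{\lim_{s\uparrow\zeta}\delta(X_s)=0,\quad \int_0^\zeta\delta(X_s)^2\,ds<\infty\Big\}.$$

**Theorem 1.** *In every domain $D$:*

*(a) a minimal parabolic function $u$ is either separated or satisfies $P_u^{x,t}(\mathcal A)=1$ whenever $u(x,t)>0$;*

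*(b) a minimal harmonic function $h$ with $P_h^x(\mathcal A)<1$ is parabolically minimal.*

Now let $G$ be the Green function. Fix $o\in D$, put $g=G(o,\cdot)$, and let $h$ be minimal harmonic with $h(o)=1$. Define
$$W_p=\min(\delta,1)^p\,\delta^{-2},\qquad I_p=\int_D g\,h\,W_p\qquad(p=2,4).$$
We use two hypotheses.

**(H)** Hardy's inequality $\int\phi^2\delta^{-2}\le C\int|\nabla\phi|^2$ holds on $C_c^\infty(D)$.

**(A)** There are a constant $C$ and a curve $\gamma\subset D\setminus\{o\}$, eventually leaving every compact subset of $D$, such that
$$\min\Big\{\frac{h(x)}{h(z)},\frac{g(x)}{g(z)}\Big\}\le C\,\delta(z)^{d-2}G(x,z)\qquad(x\in D,\ z\in\gamma).$$

Let $T_n$ be the exit time from $U_n=\{h<e^ng\}$.

**Theorem 2.** *Assume (H) and (A). Then $h$ is parabolically minimal if and only if $I_4=\infty$. Its lifetime is infinite if and only if $I_2=\infty$.*

*If $I_4<\infty$, there are constants $a_n$ such that $Z=\lim(T_n-a_n)$ exists $P_h^x$-a.s. Moreover $h(x)P_h^x(Z\in dt)=k(x,t)\,dt$, where $k$ solves the heat equation on $D\times\mathbb R$. With $k_s(x,t)=k(x,t+s)$,*
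$$h=\int_{\mathbb R}k_s\,ds.$$
*Every nonzero $k_s$ is minimal. Under $P_{k_s}^{x,t}$ we have $Z=t+s$ a.s., so this transform is not time-homogeneous. Its lifetime is infinite if $I_2=\infty$.*

**Theorem 3.** *Conditions (H) and (A) hold in the following cases.*

*(a) $D$ satisfies (H) and is Gromov hyperbolic in the quasihyperbolic metric, and $h$ is any minimal harmonic function.*

*(b) $D=\varphi(\mathbb D)$ is any simply connected planar domain, with $\varphi$ conformal, and $h$ corresponds to $\xi\in\partial\mathbb D$. Here $I_p$ is finite exactly when*
$$I_p(\xi):=\int_{\mathbb D}\frac{\min\{1,(1-|z|)|\varphi'(z)|\}^p}{|\xi-z|^2}\,dA(z)<\infty.$$

*(c) $D=D_f$, where $f:\mathbb R\to[0,\infty)$ is any lower semicontinuous function with $\{f>0\}=(a,\infty)$, $a\ge-\infty$, and $h=\lim_{y^d\to\infty}G(\cdot,y)/g(y)$. This limit exists and is minimal. With*
$$\rho(s)=\delta((0,s))=\inf_v\sqrt{f(v)^2+(s-v)^2},$$
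*$I_p$ is finite exactly when $\int^\infty\rho^{p-1}<\infty$. Thus $h$ is parabolically minimal if and only if $\int^\infty\rho^3=\infty$.*

Lower semicontinuity only says that $D_f$ is open. For Lipschitz $f$ we have $\rho\asymp f$ at infinity, so (c) contains the test of [BS] and removes all its side conditions. It also proves that $+\infty$ is a single Martin point for every $f$, which [BS, §1] left open.

In general $\rho$ cannot be replaced by $f$. If $f=1$ on $(0,\infty)$ except that $f(\sqrt n)=1/\sqrt n$, then $\rho(s)\asymp1/s$.

**Theorem 4.** *(a) A simply connected planar domain fails (P) if and only if $I_4(\xi)<\infty=I_2(\xi)$ for some $\xi$.*

*(b) Let $f$ be positive and Lipschitz on $(a,b)$ and zero elsewhere. Then $D_f$ fails (P) if and only if $\int f^3<\infty=\int f$ near one of the endpoints.*

Both problems are therefore solved for all simply connected planar domains. I do not claim a necessary and sufficient geometric condition for arbitrary domains.

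## 2. Conventions

We use standard facts on transforms from [Do]. Expectations involving $X_T$ are taken over $\{T<\zeta\}$. On that event $P_u^{x,t}$ has density $u(X_T,t-T)/u(x,t)$ with respect to $P^x$ on $\mathcal F_T$. We write $T_F$ for the hitting time of $F$, and $B_z=\overline B(z,\delta(z)/2)$.

If $\sigma$ is the exit time from a ball $B\Subset D$, then
$$u(x,t)=E^xu(X_\sigma,t-\sigma).\tag{2.1}$$
No mass is lost at infinite time, because the Dirichlet heat kernels satisfy $\sup_{y\in B}p_s^B(x,y)/p_s^{B'}(x,y)\to0$ for a slightly larger ball $B'$. Conversely, locally bounded nonnegative measurable functions satisfying (2.1) for all such balls are parabolic.

Hence $uP_u(E)$ is parabolic whenever $E$ is a shift-invariant event of the space-time path. If $u$ is minimal, $P_u(E)$ is then constant, and equals $0$ or $1$ by martingale convergence. The same zero–one law holds for minimal harmonic functions and the spatial path.

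A transform is time-homogeneous exactly when $u$ is separated. For minimal $u$, the death time $t-\zeta$ is a constant independent of the starting point. If $u$ is also separated, this constant must be $-\infty$. So (P) says that *every minimal parabolic function with infinite lifetime is separated*.

## 3. Proof of Theorem 1

We use the walk on spheres. Let $\sigma_0=0$, $Y_j=X_{\sigma_j}$ and $r_j=\delta(Y_j)/2$. Let $\sigma_{j+1}=\sigma_j+\theta_j$ be the next exit time from $B(Y_j,r_j)$. Then $\sigma_j\uparrow\zeta$, and $r_j\le\delta\le3r_j$ on the $j$th ball.

Under $P^x$, the variables $\theta_j/r_j^2$ are i.i.d. and independent of $Y=(Y_j)$. The same is true under $P_h^x$, whose density on $\mathcal F_{\sigma_n}$ depends only on $Y_n$. Each of these variables is a sum of independent exponentials with rates $\lambda_1<\lambda_2<\cdots$, the radial Dirichlet eigenvalues of the unit ball, and $\sum1/\lambda_i<\infty$ [Ke].

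Let $F_n$ be the $P^x$-density of $\sigma_n$ given $Y$. It is log-concave and positive on $(0,\infty)$. With $\alpha=\lambda_1/r_0^2$, the function $e^{\alpha s}F_n(s)$ is nondecreasing.

**Lemma 3.1.** *Under $P_u^{x,t}$, the event $\mathcal A$ holds a.s. on $\{\sum r_j^4<\infty\}$.*

*Proof.* The density of $P_u^{x,t}$ on $\mathcal F_{\sigma_n}$ depends only on $(Y_n,\sigma_n)$. So, for $j\ge1$, the law of $\theta_j$ given $Y$ and $\theta_0+\theta_j=T$ is the same as under $P^x$. If $q_j$ is the $P^x$-density of $\theta_j$ given $Y$, this law has density proportional to $q_j(s)q_0(T-s)$.

That density is $e^{\alpha s}q_j(s)$ times a nonincreasing function. When $r_j\le r_0/2$, its mean is therefore at most $\sum_i(\lambda_ir_j^{-2}-\alpha)^{-1}\le Cr_j^2$. Now use $\int_0^\zeta\delta(X_s)^2ds\le9\sum r_j^2\theta_j$. ∎

**Lemma 3.2.** *Fix radii with $\sum r_j^4=\infty$, and numbers $s_n>0$ and $b>0$. Put $M_n(a)=F_n(s_n+a)/F_n(s_n)$. If $M_n(b)\to e^{\lambda b}$ along a subsequence, with $\lambda\in\mathbb R$, then $M_n(a)\to e^{\lambda a}$ along it for every $a<0$.*

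*Proof.* Log-concavity gives $\limsup M_n(a)\le e^{\lambda a}$. Suppose the lower limit is smaller. Take $\mu$ slightly larger than $\lambda$ and put $N_n(v)=e^{-\mu v}M_n(v)$. Along a further subsequence, $N_n(a),N_n(b)\le\vartheta<1=N_n(0)$. By log-concavity,
$$N_n(v+b)\le\vartheta N_n(v)\quad(v\ge0),\qquad N_n(v+a)\le\vartheta N_n(v)\quad(v\le0).$$
So the probability densities proportional to $N_n$ have bounded variances.

Up to translation, these are the densities of sums of independent exponentials with rates $\lambda_ir_j^{-2}+\mu$, $j<n$. Their variances are at least $\sum_{j<n}(\lambda_1r_j^{-2}+|\mu|)^{-2}$, which tends to infinity. This is a contradiction. ∎

Suppose now that $u$ is parabolic and $P_u^{x,t}(\mathcal A)=0$ at all starting points. By Lemma 3.1, $\sum r_j^4=\infty$ a.s. Take $s_n=\sigma_n$ and $0<b<-t$. Since
$$u(x,t+a)=E^x\int F_n(s+a)\,u(Y_n,t-s)\,ds,$$
we have
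$$E_u^{x,t}M_n(a)=\frac{u(x,t+a)}{u(x,t)}\quad(a\le0),\qquad E_u^{x,t}M_n(b)\le\frac{u(x,t+b)}{u(x,t)}.$$

The variables $\Lambda_n=b^{-1}\log M_n(b)\ge-\alpha$ are therefore tight. For $a\le0$, Lemma 3.2 gives $M_n(a)-e^{a\Lambda_n}\to0$ in probability, and both terms are at most $e^{\alpha|a|}$. Any limit in law $\Lambda$ thus satisfies $u(x,t+a)=u(x,t)Ee^{a\Lambda}$. By uniqueness of Laplace transforms, there are positive measures $\nu_x$, measurable in $x$, with
$$u(x,t)=\int e^{\lambda t}\,\nu_x(d\lambda)\qquad(t<0).\tag{3.1}$$

Uniqueness and (2.1) give $\nu_x(d\lambda)=E^x[e^{-\lambda\sigma}\nu_{X_\sigma}(d\lambda)]$. Hence $\int_Se^{\lambda t}\nu_x(d\lambda)$ is parabolic for each Borel set $S$. If $u$ is minimal, all the $\nu_x$ are concentrated at one common point. Together with the zero–one law, this proves (a).

For (b), the zero–one law gives $P_h^x(\mathcal A)=0$ for all $x$. Let $u\le h$ be parabolic. The transforms by $u$ and $h-u$ are absolutely continuous with respect to $P_h^x$, so both functions have the form (3.1). Their measures add up to a point mass at $0$. So $u$ is independent of $t$, and is a multiple of $h$. ∎

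## 4. Proof of Theorem 2

In this section $E=E_h^o$. Since $g$ is a potential, $(g/h)(X_s)$ is a $P_h$-supermartingale tending to $0$. Thus $T_n<\zeta$ and $T_n\uparrow\zeta$.

### 4.1. Consequences of (H)

The dual form of (H) is
$$\langle\phi,G\psi\rangle\le C\|\delta\phi\|_2\|\delta\psi\|_2.\tag{4.1}$$
Apply it to indicators of balls and use Harnack's inequality. This gives the upper bound in $G(\cdot,z)\asymp\delta(z)^{2-d}$ on $\partial B_z$; the lower bound holds in any domain. Hence
$$P^x(T_{B_z}<\zeta)\asymp\delta(z)^{d-2}G(x,z)\qquad(x\notin B_z).\tag{4.2}$$

For $\kappa>0$, the function $\min(h,\kappa g)$ is a potential $G\mu$. Its energy is at most $\kappa\int g\,d\mu=\kappa G\mu(o)=\kappa$. Cauchy–Schwarz for the energy and (4.1) give
$$\int\min(h,\kappa g)^2\delta^{-2}\le C\kappa.\tag{4.3}$$
Since $g\le Ch$ off $B_o$, it follows that
$$\int_{U_n}gh\,\delta^{-2}<\infty.\tag{4.4}$$

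The expected occupation density after $T_n$ is $h(y)E^oG(X_{T_n},y)$. By symmetry of Green functions,
$$E^oG(X_{T_n},y)\le E^yg(X_{T_n})\le e^{-n}h(y).\tag{4.5}$$

For $V\ge0$, put $A_n=\int_{T_n}^{T_{n+1}}V(X_s)ds$ and $V_n=V1_{U_{n+1}}$. The Markov property, (4.5) and (4.1) give
$$EA_n^2\le2e^{-n}\langle V_nh,G(V_nh)\rangle\le Ce^{-n}\int_{U_{n+1}}\delta^2V^2h^2.$$
Summing the geometric series at each point,
$$\sum_{n\le N}EA_n^2\le C\int_{U_{N+1}}\delta^2V^2gh.\tag{4.6}$$

### 4.2. Mixing

For $z$ outside a compact set, Harnack's inequality applies to $g$ and $h$ on $B(z,\frac34\delta(z))$. Taking $x=o$ in (A) gives, for such $z\in\gamma$,
$$\int_{B_z}gh\,\delta^{-2}\ge c.\tag{4.7}$$
By (4.4), $h/g$ is unbounded on $\gamma$. For $n\ge n_0$, choose $z_n\in\gamma$ with $h(z_n)=e^ng(z_n)$.

Let $h(x)\le e^ng(x)$. By (A) and (4.2), the $h$-process from $x$ hits $B_{z_n}$ with probability at least $c_0>0$. By the supermartingale inequality for $g/h$, it hits this ball after $T_{n+L}$ with probability at most $Ce^{-L}$.

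Fix $L$ so that $Ce^{-L}\le c_0/2$ and $B(z_n,\frac34\delta(z_n))\subset U_{n+L}$. Harnack's inequality gives
$$P_h^x(X_{T_{n+L}}\in\cdot)\ge c\,P_h^{z_n}(X_{T_{n+L}}\in\cdot).$$
Iterating this Doeblin condition, we find $\vartheta<1$ such that
$$\|P_h^x(X_{T_n}\in\cdot)-P_h^o(X_{T_n}\in\cdot)\|_{TV}\le C\vartheta^{n-m}\tag{4.8}$$
whenever $n\ge m\ge n_0$ and $h(x)\le e^mg(x)$.

Since $|\int\phi\,d(\mu-\nu)|^2\le\|\mu-\nu\|_{TV}\int\phi^2d(\mu+\nu)$, we obtain
$$\|E[A_n\mid\mathcal F_{T_m}]-EA_n\|_2\le C\vartheta^{(n-m)/2}\|A_n\|_2.$$
Following McLeish [Mc], write
$$A_n-EA_n=\sum_{j\ge0}\big(E[A_n\mid\mathcal F_{T_{n+1-j}}]-E[A_n\mid\mathcal F_{T_{n-j}}]\big),$$
using the trivial $\sigma$-field for indices below $n_0$. For fixed $j$ the terms are martingale differences in $n$, of norm at most $C\vartheta^{j/2}\|A_n\|_2$. Doob's inequality, summed over $j$, gives for $M\ge n_0$
$$E\max_{M\le N'\le N}\Big|\sum_{n=M}^{N'}(A_n-EA_n)\Big|^2\le C\sum_{n=M}^NEA_n^2.\tag{4.9}$$

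### 4.3. The test

Suppose $I_p=\infty$. Take $V=W_p$, so that $\delta^2V^2\le V\le\delta^{-2}$. Put $S_N=\sum_{n=n_0}^NA_n$ and $b_N=\int_{U_{N+1}}ghV$.

By (4.3)–(4.5), $b_N\le ES_N+C$. By (4.6) and (4.9), $\operatorname{Var}S_N\le Cb_N$. Since $b_N\to\infty$, Chebyshev's inequality gives $\int_0^\zeta W_p(X_s)ds=\infty$ a.s. For $p=2$ this forces $\zeta=\infty$. For $p=4$ it excludes $\mathcal A$, so $h$ is parabolically minimal by Theorem 1.

Suppose $I_p<\infty$. The walk on spheres gives $E\sum\min(r_j,1)^p\le CI_p$, so $\delta(X_s)\to0$ a.s. For $p=2$ it follows that $\zeta<\infty$.

For $p=4$, take $V=1_{\{\delta\le1\}}$. Then $A_n=T_{n+1}-T_n$ eventually, and $\sum EA_n^2\le CI_4$. By (4.9), $T_n-a_n$ converges a.s., where $a_n=\sum_{j=n_0}^{n-1}EA_j$. The zero–one law extends this to every starting point.

### 4.4. The decomposition

Assume $I_4<\infty$. Shifting the path by a time $\sigma<\zeta$ changes $Z$ to $Z-\sigma$. So $K(x,t)=h(x)P_h^x(Z\le t)$ satisfies (2.1) on $D\times\mathbb R$, and is a smooth solution of the heat equation. Put $k=\partial_tK$. Then $h=\int k_s\,ds$. A suitable translate of $K\le h$ is nonconstant in $t<0$, so $h$ is not parabolically minimal.

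The Markov property gives
$$h(x)E_h^x[F\psi(Z)]=\int\psi(t)\,k(x,t)\,E_k^{x,t}[F]\,dt,$$
first for bounded $\mathcal F_{\sigma_j}$-measurable $F$, and then for all bounded $F$. Hence, for each $x$, the function $k(x,t)P_k^{x,t}(Z\ne t)$ vanishes for a.e. $t$. It solves the heat equation, so it vanishes identically. If $I_2=\infty$, the same argument applies to the event $\{\zeta<\infty\}$.

It remains to prove minimality. Let $u\le k_s$ be parabolic. Take a smooth probability density $\psi$ supported in $(0,\varepsilon)$, and put
$$v(x,t)=h(x)^{-1}\int\psi(a)\,u(x,t-a)\,da.$$
Then $|\partial_tv|\le\|\psi'\|_\infty$ and $v(x,t)\le E_h^x\psi(t+s-Z)$. Extend $v$ to $t\ge0$ as the minimum of $v(x,0-)$ and this upper bound.

The functions $\phi_n(b)=Ev(X_{T_n},b-a_n)$ are uniformly Lipschitz, and
$$\phi_n(b)\le E\psi(b+s+T_n-a_n-Z)\longrightarrow\psi(b+s).$$
A subsequence converges locally uniformly to some $\phi$ with $0\le\phi\le\psi(\cdot+s)$.

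Put $Z_n=T_n-a_n$. For $t<0$, bounded martingale convergence gives $v(x,t)=E_h^xv(X_{T_n},t-Z_n-a_n)$. Replace $Z_n$ by $Z_m$ and use (4.8). For large $m<n$,
$$|v(x,t)-E_h^x\phi_n(t-Z_m)|\le CE_h^x\min(1,|Z_n-Z_m|)+C\vartheta^{n-m}.$$
Let $n\to\infty$ along the subsequence, and then $m\to\infty$. This yields
$$h(x)v(x,t)=\int\phi(b)\,k(x,t-b)\,db.$$
Here $\phi$ has mass at most $1$ and is supported in $[-s,-s+\varepsilon]$. Letting $\varepsilon\to0$ gives $u=ck_s$. ∎

## 5. Proof of Theorem 3

Inequality (A) is automatic when $x$ is at bounded quasihyperbolic distance from $z$. By Harnack's inequality, we may also move $z$ a bounded quasihyperbolic distance when verifying it.

### 5.1. Hyperbolic domains

We use Ancona's theorem ([A2]; see also [KL]). For an adapted, weakly coercive elliptic operator on a complete Gromov hyperbolic manifold of bounded geometry, the Martin and Gromov compactifications agree. Moreover, the Green kernel satisfies $\mathcal G(x,y)\le C\mathcal G(x,z)\mathcal G(z,y)$ when $z$ lies on a geodesic $[x,y]$ at distance at least $1$ from its ends.

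Apply this to the metric $\tilde\delta^{-2}|dx|^2$ and the operator $\tilde\delta^2\Delta$, where $\tilde\delta\asymp\delta$ is a regularized distance. Bounded geometry and adaptedness follow by scaling, and weak coercivity is (H). The inequality becomes
$$G(x,y)\le C\delta(z)^{d-2}G(x,z)G(z,y).\tag{5.1}$$

Let $\gamma$ be a tail of a geodesic ray from $o$ to the pole of $h$. Take $z\in\gamma$, and $y\in\gamma$ beyond $z$. Since triangles are thin, $z$ is at bounded distance from $[x,y]$ or from $[x,o]$. Apply (5.1) to that side and let $y$ tend to the pole. This gives (A).

### 5.2. Simply connected domains

Here (H) holds by [A1], and (A) is conformally invariant. In the upper half-plane take $o=i$, $h(y)=\operatorname{Im}y$ and $z=iR$ with $R\ge2$. Then $g(z)\asymp1/R$ and
$$G(y,z)\ge cR\operatorname{Im}y\,/\,|y+iR|^2.$$
Up to a constant, this dominates $h(y)/h(z)$ for $|y|\le2R$, and $g(y)/g(z)$ for $|y|\ge2R$.

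The formula for $I_p(\xi)$ follows by changing variables. We use Koebe's estimate $\delta(\varphi(z))\asymp(1-|z|)|\varphi'(z)|$ and the fact that $(gh)(\varphi(z))\asymp(1-|z|)^2/|\xi-z|^2$ near $\partial\mathbb D$.

### 5.3. Arbitrary tubes

Let $\pi(x)=(|\tilde x|,x^d)$ and $Q=\pi(D)$. If a point of the half-plane lies outside $Q$, so does the horizontal ray to its right. Thus every boundary point of $D$ lies on the edge of a half-hyperplane contained in $D^c$. This gives the uniform capacity density condition, so $D$ is regular and satisfies (H) [A1].

**Cross-sections.** Fix $s_0>a$. Let $s_{j+1}$ be the first $s>s_j$ with $s-s_j=10\min(\rho(s_j),\rho(s))$. Put $z_j=(0,s_j)$ and $\rho_j=\rho(s_j)$. Since $\rho$ is $1$-Lipschitz, $s_j\to\infty$ and
$$\rho(s)\asymp\rho_j\asymp s_{j+1}-s_j\qquad(s_j\le s\le s_{j+1}).$$

Let $t_j$ be the height of a boundary point nearest to $z_j$. Let $\ell_j$ be the segment from $(0,s_j)$ to $(2\rho_j,t_j)\notin Q$. Its slope is at most $1/2$ in absolute value, and its length is at most $\sqrt5\rho_j$. Using the length bound for the segment with the smaller $\rho$, and the slope bound for the other,
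$$\operatorname{dist}(\ell_j,\ell_{j+1})\ge\Big(\tfrac2{\sqrt5}-\tfrac{\sqrt5}{10}\Big)(s_{j+1}-s_j)>\tfrac12\max(\rho_j,\rho_{j+1}).$$

Follow $\ell_j$ until it first leaves $Q$, and then continue horizontally. This gives the graph of a function $L_j$. Let $D_j^-$, $\Gamma_j$, $D_j^+$ be the parts of $D$ where $x^d$ is less than, equal to, or greater than $L_j(|\tilde x|)$. Then $\pi(\Gamma_j)\subset\ell_j$, and the sets $D_j^-$ increase to $D$.

**A crossing estimate.** *If an arc in $D$ joins $\Gamma_{j-1}$ to $\Gamma_{j+1}$, then Brownian motion from $z_j$ hits the $O(d-1)$-orbit of the arc before $\zeta$ with probability at least $c(d)>0$.*

Indeed, with probability at least $c(d)$, the projected path leaves $Q$ while staying within $\rho_j/3$ of $\ell_j$. It suffices for the free motion to follow $\ell_j$ and then cross height $t_j$ near its end.

Append the horizontal ray from the exit point. The resulting curve joins $(0,s_j)$ to infinity. It must therefore meet the projected arc, extended along $\pi(\Gamma_{j\pm1})$ to the points $(0,s_{j\pm1})$. The intersection lies neither on the ray nor on $\ell_{j\pm1}$, which proves the estimate.

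**The Green function inequality.** We claim that (5.1) holds for $z=z_j$, $x\in D^-_{j-3}$ and $y\in D^+_{j+3}$.

Put $u=G(x,\cdot)$ and $v=G(\cdot,y)$. Let $\bar u$ be the $O(d-1)$-average of $u$, and let $C_j=D_{j-1}^+\cap D_{j+1}^-$. For $x'\in C_j$, the maximum principle for potentials shows that the component of $\{\bar u>\bar u(x')/2\}$ containing $x'$ meets the orbit of $x$. It therefore contains an arc from $\Gamma_{j-1}$ to $\Gamma_{j-3}$. The crossing estimate and Harnack's inequality along the axis give
$$\bar u(x')\le C\bar u(z_{j-2})=Cu(z_{j-2})\le C'u(z_j).$$

Let $N_r$ be the $r\rho_j$-neighbourhood of $\pi^{-1}(\ell_j)$. The function $u1_{C_j}$ is subharmonic on $N_{1/3}$, and has the same integral there as $\bar u1_{C_j}$. By the submean inequality, $u\le Cu(z_j)$ on $C_j\cap N_{1/4}$. Symmetrically, $v\le Cv(z_j)$ there.

Let $\chi$ equal $1$ on $D_j^-$, equal $(1-8\operatorname{dist}(\cdot,\pi^{-1}\ell_j)/\rho_j)_+$ on $D_{j+1}^-\setminus D_j^-$, and vanish elsewhere. Exhaust $D$ by smooth bounded domains, with Green functions $G_i$ and corresponding functions $u_i\le u$, $v_i\le v$. Green's formula and Caccioppoli's inequality give
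$$G_i(x,y)=\tfrac12\int\nabla\chi\cdot(v_i\nabla u_i-u_i\nabla v_i)\le C\rho_j^{d-2}u(z_j)v(z_j).$$
Let $i\to\infty$ to obtain the claim.

**The Martin kernel.** This step follows Ancona's argument. Let $h$ be any subsequential limit of $G(\cdot,y)/g(y)$ as $y^d\to\infty$. Put $H_j=\rho_j^{d-2}G(\cdot,z_j)$ and take $j$ large. By (4.2), $v\ge c\,v(z_j)H_j$ off $B_{z_j}$, both for positive harmonic $v$ and for $v=g$. Together with the claim, this gives
$$h\asymp h(z_j)H_j\ \text{ on }D^-_{j-3},\qquad g\asymp g(z_j)H_j\ \text{ on }D^+_{j+3}.\tag{5.2}$$

Consequently $\inf v/h\ge c\limsup v(z_j)/h(z_j)$ for every nonnegative harmonic $v$. Apply this to $v-(\inf v/h)h$ to get $v(z_j)/h(z_j)\to\inf v/h$. If $v\le h$, the same conclusion for $h-v$ shows that $\inf v/h=\sup v/h$. So $h$ is minimal. Any two subsequential limits are comparable by (5.2), and hence are equal.

Every $x$ belongs to $D^-_{j+1}$ or $D_j^+$. Applying (5.2) with index $j+4$ or $j-3$ proves (A) along the axis.

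**The integral.** Put $\kappa_j=h(z_j)/g(z_j)$, so that $\kappa_j\asymp\kappa_{j+1}$. The same bounds give $h/g\le C\kappa_j$ on $D^-_{j-3}$ and $h/g\ge c\kappa_j$ on $D^+_{j+3}$. Thus $h/g\asymp\kappa_j$ on $K_j=D^-_{j+1}\setminus D_j^-$, and (4.3) gives $\int_{K_j}gh\,\delta^{-2}\le C$.

On $K_j$ we have $\delta(x)\le\rho(x^d)\le C\rho_j$. Each fixed $D_j^-$ contributes a finite amount to $I_p$, by (4.4). For a lower bound, use (4.7) on the disjoint balls $B_{z_j}$. We conclude that
$$I_p<\infty\iff\sum_j\min(\rho_j,1)^p<\infty\iff\int^\infty\rho^{p-1}<\infty.\qquad∎$$

**Remark.** For Lipschitz $f$, the boundary Harnack principle makes $h/g$ comparable to a constant $e^{n(s)}$ on the slice $\{x^d=s\}$. The hitting time of the slice then lies between $T_{n(s)-C}$ and $T_{n(s)+C}$. If $\int^\infty f^3<\infty$, then $T_{n+1}-T_n\to0$, so this hitting time converges after centring. This convergence and $f\to0$ are all that [BS, §3] uses from its hypotheses (a) and (b). So its conclusions (A)–(D), including the convergence in the Martin topology, hold without those hypotheses.

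## 6. Proof of Theorem 4(a)

The "if" parts of Theorem 4 follow from Theorems 2 and 3. For the converses, here and in Section 7, let $u$ be minimal and not separated, with infinite lifetime. Then $u>0$ everywhere, and $\mathcal A$ holds a.s. by Theorem 1.

The parabolic Harnack inequality gives $\beta\ge1$ such that $u(y,t-a)\le Ce^{(\beta-1)a}$ for $a\ge0$, locally uniformly in $(y,t)$. For $v\ge0$ define
$$v^\sharp(y,t)=\int_0^\infty e^{-\beta a}v(y,t-a)\,da.$$
Then
$$v^\sharp(y,t-a)\le e^{\beta a}v^\sharp(y,t)\qquad(a\ge0).\tag{6.1}$$

Now let $D=\varphi(\mathbb D)$. By the zero–one law, the cluster set of $\varphi^{-1}(X_s)$ is a deterministic nonempty subset of $\partial\mathbb D$. Fix $\xi$ in it. We prove that $I_4(\xi)<\infty=I_2(\xi)$.

### 6.1. Notation

A *chart* is a conformal map $\Psi=\Psi_1+i\Psi_2$ of $D$ onto $\{|\operatorname{Im}|<\pi/2\}$. Its *centre* is $\Psi^{-1}(0)$. Let $\Phi$ be the chart with centre $o$ that sends $\xi$ to $+\infty$. Then $h=e^{\Phi_1}\cos\Phi_2$. In this section $z_n=\Phi^{-1}(n)$ and $\Gamma_n=\{\Phi_1=n\}$.

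Put $W=W_4\le1$ and $J=\int_0^\zeta W(X_s)ds$, which is finite $P_u$-a.s. For an event $F$, define
$$u_F(y,t)=u(y,t)E_u^{y,t}[e^{-J};F],\qquad w=\big(u\,E_u[e^{-J}]\big)^\sharp.$$

Let $p^W$ be the heat kernel with additional killing at rate $W$, extended by zero to negative times. For a point $x$ chosen below, set
$$\Pi(y,s)=\big(p^W_\cdot(x,y)\big)^\sharp(s),\qquad m(y,t)=\int_0^\infty\Pi(y,s)\,w(y,t-s)\,ds.$$
The Markov property and $Je^{-J}\le1$ give
$$\int_DW(y)\,m(y,t)\,dy=\big(u\,E_u[Je^{-J}]\big)^{\sharp\sharp}(x,t)<\infty\qquad(t<0).\tag{6.2}$$
For $V\in\{w,\Pi\}$ and compact $K\subset D$, optional stopping and (6.1) give
$$V(y,t+A)\ge e^{-(\beta+1)A}P^y(T_K\le A)\inf_KV(\cdot,t).\tag{6.3}$$
All time arguments of $w$ and $m$ are understood to be negative.

Let $\Omega=\{\delta<\varepsilon\}$, with exit time $\tau$. Let $F_0$ be the event that the path stays in $\Omega$. Beurling's estimate gives $\sup_yE^y\tau\le C\varepsilon^2$. By Khasminskii's lemma and (H), for all sufficiently small $\varepsilon<e^{-6}$,
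$$\sup_yE^ye^{2\beta\tau}\le2,\qquad4\beta\int\phi^2\le\int|\nabla\phi|^2\quad(\phi\in H_0^1(\Omega)).\tag{6.4}$$
Since $\delta(X_s)\to0$ and $\zeta=\infty$, the Markov property shows that
$$u_{F_0}(y,t)>0\text{ at points with arbitrarily negative }t.\tag{6.5}$$

### 6.2. A parabolic crossing lemma

**Lemma 6.1.** *There are constants $A,C$, independent of $\varepsilon$ and $x$, with the following property. Let $\Psi$ be a chart whose centre $z$ satisfies $\delta(z)\le e^8$. Let $F$ be the event that $F_0$ occurs and the path meets $\{\Psi_1\ge3\}$, and put $v=u_F^\sharp$. Then:*

*(i) $v(y,t)\le Cw(z,t+A)$ if $\Psi_1(y)\le2$;*

*(ii) $v^\sharp(x,t)\le Cm(z,t+2A)$ if $x\in\Omega$ and $\Psi_1(x)<-3$.*

*Proof.* (i) Suppose $M=v(y,t)>0$. Let $O$ be the component containing $y$ of $\{v(\cdot,t)>M/4\}$ in $\Omega\cap\{\Psi_1<3\}$, and let $\sigma$ be its exit time. If $O\subset\{\Psi_1<5/2\}$, then on $F$ the path leaves $O$ while still in $\Omega$. By (6.1) and (6.4),
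$$M\le E^y[v(X_\sigma,t-\sigma);\sigma<\tau]\le\tfrac M4E^ye^{\beta\tau}\le\tfrac M2,$$
which is impossible. So $w(\cdot,t)\ge M/4$ on an arc crossing the rectangle $\{2\le\Psi_1\le5/2\}$.

Within the rectangle, this arc separates any point near the middle from the top or from the bottom. By conformal invariance, Brownian motion from $z$ hits the arc with probability at least an absolute constant $c_0>0$. By Beurling's estimate, $P^z(\zeta>A)\le c_0/2$ for an absolute constant $A$. Now (6.3) proves (i).

(ii) Exhaust $\Omega$ by smooth bounded open sets $\Omega_i\Subset\Omega$. Let $p^i$ be the heat kernel of $\Omega_i$ with killing rate $W$, and let $\Pi_i=(p^i_\cdot(x,\cdot))^\sharp$. The proof of (i), with the direction reversed, gives
$$\Pi_i(y,s)\le C\Pi(z,s+A)\qquad(\Psi_1(y)\ge-2).$$

Let $T$ be the hitting time of $\{\Psi_1\ge3\}$. On $\Omega_i\cap\{\Psi_1<3\}$ put
$$v_i(y,t)=E^y\big[e^{-\int_0^TW(X_s)ds}\,v(X_T,t-T);\ T<\tau_{\Omega_i}\big].$$
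Then $v_i\uparrow v$. In $\{|\Psi_1|<3\}$, each $V\in\{v_i,\Pi_i\}$ solves $\partial_tV=\frac12\Delta V-WV$ and vanishes on $\partial\Omega_i$. It also satisfies the inequality (6.1), so $\Delta V\ge-2\beta V$.

Take a cutoff $\eta=\eta(\Psi_1)$ equal to $1$ for $|\Psi_1|\le1$ and supported in $|\Psi_1|\le2$. At each time,
$$\int|\nabla(\eta V)|^2\le\int|\nabla\eta|^2V^2+2\beta\int\eta^2V^2.$$
Absorb the last term using (6.4). Conformal invariance of the Dirichlet integral gives
$$\int_{|\Psi_1|\le1}|\nabla V|^2\le C\sup_{|\Psi_1|\le2}V^2.\tag{6.6}$$

Let $\chi=\chi(\Psi_1)$ be a smooth cutoff equal to $1$ for $\Psi_1\le-1$ and to $0$ for $\Psi_1\ge1$. Differentiate $\int p_s^i(x,y)\chi(y)v_i(y,t-s)\,dy$ in $s$. This integral tends to $0$ as $s\to\infty$, by (6.4), so
$$v_i(x,t)=\tfrac12\int_0^\infty\!\!\int\nabla\chi\cdot\big(v_i(y,t-s)\nabla p_s^i(x,y)-p_s^i(x,y)\nabla v_i(y,t-s)\big)\,dy\,ds.$$
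Applying $\sharp$ replaces $p^i$ by $\Pi_i$. Fubini's theorem applies because $v_i$ grows backwards in time at rate at most $\beta-1$. By Cauchy–Schwarz, (6.6) and the two pointwise bounds,
$$v_i^\sharp(x,t)\le C\int_0^\infty\Pi(z,s+A)\,w(z,t-s+A)\,ds\le Cm(z,t+2A).$$
Let $i\to\infty$. ∎

### 6.3. The geodesic to $\xi$ becomes thin

Put $q_z(y)=P^y(T_{B_z}\le1)$ and $A'=2e^{16}+2$. Suppose $\delta(z)\le e^8$ and $x\notin B(z,\delta(z))$. Apply the parabolic Harnack inequality on $B_z$, and then (6.3), to both factors in $m$. This gives
$$m(y,t+A')\ge c\,q_z(y)^2\,m(z,t).\tag{6.7}$$

By (6.5), choose $x\in\Omega$ and $t_0<-2A-A'$ with $c_1=u_{F_0}^{\sharp\sharp}(x,t_0)>0$. We claim that for every large $n$ there is $z_n'\in\Gamma_n$ such that
$$m(z_n',t_0+2A)\ge c>0,\qquad\text{and either }z_n'=z_n\text{ or }\delta(z_n')=1.$$

The path a.s. meets every $\Gamma_n$ with $n>\Phi_1(x)$. If $\delta(z_n)\le e^8$, apply Lemma 6.1(ii) to the chart $\Phi-n$.

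Suppose instead that $\delta(z_n)>e^8$. The point $z_n$ divides $\Gamma_n$ into two halves. The paths meeting one of these halves contribute at least $c_1/2$ to $u_{F_0}^{\sharp\sharp}(x,t_0)$. Let $z_n'$ be the first point of that half, starting from $z_n$, where $\delta=1$. Take the chart $\Psi$ with centre $z_n'$ that maps $\Gamma_n$ onto $\mathbb R$ and has $\Psi(z_n)<0$.

By Koebe's theorem, $\log\delta$ is $2$-Lipschitz in the hyperbolic metric. Hence $\Psi(z_n)\le-4$, and $\Psi\ge3$ at the points of the chosen half that lie in $\Omega$. Also $\Psi_1(x)-\Psi(z_n)\to0$ as $n\to\infty$. Indeed, $\Psi-\Psi(z_n)$ is $\Phi-n$ followed by a hyperbolic quarter-turn about $0$, which sends $-\infty$ to $\pm i\pi/2$. So Lemma 6.1(ii) applies, and the claim follows.

By (6.2) and (6.7), the function $q_*=\sup_{n\ge n_0}q_{z_n'}$ satisfies, for large $n_0$,
$$\int Wq_*^2<\infty.\tag{6.8}$$
Since $q_*=1$ on each $B_{z_n'}$, and these points leave every compact set, $\delta(z_n')\to0$. After increasing $n_0$, we have $z_n'=z_n$ and $\delta(z_n)<1/3$ for $n\ge n_0$.

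### 6.4. Finiteness of $I_4$

Let $K=\bigcup_{n=n_0}^NB_{z_n}$. Put $q(y)=P^y(T_K\le1)$ and $H(y)=P^y(T_K<\zeta)$. The constants below do not depend on $N$.

Considering the last unit of time before $T_K$ gives $H\le q+Gq$. Since $W\le\min(\delta^2,\delta^{-2})$, inequality (4.1) gives $\int WH^2\le C\int\delta^2q^2$.

The function $q$ is subharmonic off $K$, because $P^y(T_K\le t)$ increases in $t$. Also $K\subset\{\delta<1/2\}$. For $\delta(y)>3$, stop the motion on $\{\delta=1\}$, and use the submean inequality for $q^2$ and the Gaussian tail bound. This gives
$$q(y)^2\le C\int_{\{1/2\le\delta\le3/2\}}q(y')^2e^{-c|y-y'|^2}\,dy'.$$
Multiply by $\delta(y)^2\le(2+|y-y'|)^2$ and integrate in $y$. On $\{\delta\le3\}$, use $\delta^2\le81W$ directly. We obtain
$$\int WH^2\le C\int Wq^2.\tag{6.9}$$

The Green function of the strip shows that
$$P^y(T_{B_{z_n}}<\zeta)\asymp e^{-|\Phi_1(y)-n|}\cos\Phi_2(y).$$
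Moreover $\delta^{-2}dy\asymp\cos^{-2}\Phi_2\,d\Phi_1d\Phi_2$. Let $\Sigma=\{n_0\le\Phi_1\le N\}$. Then $\int_{D\setminus\Sigma}WH^2\le C$ and $\int_\Sigma WH^2<\infty$. On $\Sigma$, for every integer $L\ge1$,
$$H\asymp\cos\Phi_2,\qquad q\le(2L+1)q_*+Ce^{-L}H.$$

Insert this in (6.9), and choose $L$ large enough to absorb the last term. By (6.8), $\int_\Sigma W\cos^2\Phi_2$ is bounded uniformly in $N$. Since $gh\asymp\cos^2\Phi_2$ on $\{\Phi_1\ge1\}$, this and (4.4) give $I_4<\infty$.

### 6.5. Divergence of $I_2$

Suppose $I_2<\infty$. Then the measure $\mu=gh1_\Omega\,dy$ has mass tending to $0$ as $\varepsilon\to0$. For $y,y'$ outside a fixed neighbourhood of $o$,
$$g(y)h(y')\le Ch(y)g(y')\qquad\text{or}\qquad G(y,y')\le Ch(y)g(y').$$
To see this, use the half-plane coordinates of §5.2, where $g(y)\asymp\operatorname{Im}y/(1+|y|^2)$. The first inequality holds when $|y'|\le2(1+|y|)$, and the second holds otherwise.

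Let $\mathcal K\phi=h^{-1}G(h\phi1_\Omega)$. For nonnegative $\phi,\psi$ supported in $\Omega$, the alternative above gives
$$\langle\psi,\mathcal K\phi\rangle_\mu\le C\big\langle\psi\sqrt{gh},\,G(\phi\sqrt{gh})\big\rangle+C\int\psi\,d\mu\int\phi\,d\mu.$$
By (4.1), $\|\mathcal K\|_{L^2(\mu)}\le C(\varepsilon^2+\mu(\Omega))$. Decrease $\varepsilon$ so that this is less than $1/(4\beta)$. Kac's moment formula gives
$$E_h^y\exp\Big(4\beta\int_0^\zeta1_\Omega(X_s)ds\Big)=\sum_j(4\beta)^j\mathcal K^j1(y)<\infty\quad\text{for a.e. }y\in\Omega.\tag{6.10}$$

Under $P_h^o$ the lifetime is finite, and each $B_{z_n}$ is hit with probability at least $c$. Hence $P^o(T_{B_{z_n}}\le L)\ge ce^{-n}$ for some fixed $L$. Harnack's inequality and (6.3) give $w(z_n,t)\le C_te^n$ for $t<-L-1$. By Lemma 6.1(i), the function $v=u_{F_0}^\sharp$ satisfies $v(\cdot,t)\le C_te^n$ on $\Gamma_n$ for $t<-L-A-1$.

Let $S_n=T_{\Gamma_n}$. For such $t$, the Markov property and (6.1) yield
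$$\begin{aligned}
\big(u\,E_u[e^{\beta S_n-J};F_0]\big)^\sharp(y,t)
&\le E^y[e^{\beta S_n}v(X_{S_n},t-S_n);S_n<\tau]\\
&\le C_te^nE^y[e^{2\beta S_n};S_n<\tau]\\
&=C_th(y)\,E_h^y\Big[\frac{e^{2\beta S_n}}{\cos\Phi_2(X_{S_n})};S_n<\tau\Big].
\end{aligned}$$

For large $n$, the $P_h^y$-density of $\Phi_2(X_{S_n})$ is at most $C\cos^2$, by the Poisson kernel of the half-strip. Cauchy–Schwarz and (6.10) therefore bound the last line uniformly in $n$, for a.e. $y\in\Omega$.

But $S_n\to\infty$ under $P_u$. So $v(y,t)=0$ for a.e. $y\in\Omega$ and every $t<-L-A-1$. Since $u_{F_0}$ is continuous on $\Omega\times(-\infty,0)$, this contradicts (6.5). ∎

## 7. Proof of Theorem 4(b)

Keep $u$ and $\beta$ from the start of Section 6, and now put $w=u^\sharp$. The law $P_w^{x,t}$ is a mixture of the laws $P_u^{x,t-a}$. So $\zeta=\infty$ and $\mathcal A$ hold a.s. under it.

**A local estimate.** Put $\ell(x)=\varepsilon\min(1,f(x^d))$, with $\varepsilon$ small. At this scale $D_f$ is uniformly Lipschitz. Choose domains $V_x$, with uniform Lipschitz character after rescaling, such that
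$$D\cap B(x,c\ell)\subset V_x\subset D\cap B(x,\ell).$$
Let $\tau$ be the exit time from $V_x$.

Every harmonic transform in $V_x$ has expected lifetime at most $C\ell^2$ [C]. By the boundary Harnack principle, a transform started at $x$ and conditioned to exit through $D\cap\partial V_x$ hits a central ball of radius $c\ell$ with probability at least $c$. For small $\varepsilon$, such a transform therefore satisfies $Ee^{\beta\tau}\le2$, and gives probability at least $c$ to
$$\mathcal G=\Big\{\tau\le1,\ \int_0^\tau\delta(X_s)^2ds\ge c\,\ell(x)^4\Big\}.$$

Intrinsic ultracontractivity of bounded Lipschitz domains [DS] gives $p_s^{V_x}\le Ce^{-2\beta s}p_1^{V_x}$ for $s\ge1$, since the first eigenvalue exceeds $2\beta$. With (6.1), this shows that $\tau<\infty$ under $P_w^{x,t}$ for $t<-1$. Using (6.1) twice more,
$$w(x,t-1)\le E^x[e^{\beta\tau}w(X_\tau,t-1)]\le CE^x[w(X_\tau,t-1);\mathcal G]\le C'w(x,t)P_w^{x,t}(\mathcal G).$$

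For a stopping time $S$, let $\mathcal G_S$ be the event that $S<\infty$ and $\mathcal G$ occurs for the path shifted by $S$. The strong Markov property gives
$$P_w^{o,-2}(\mathcal G_S)\ge c\,P_w^{o,-3}(S<\infty).\tag{7.1}$$

**Convergence of $\int f^3$.** Fix $\eta>0$ and take $S=\inf\{s\ge n:f(X_s^d)>\eta\}$. By $\mathcal A$, the left side of (7.1) tends to $0$ as $n\to\infty$. Hence $f(X_s^d)\to0$ a.s., and $X_s^d$ tends to an endpoint of $(a,b)$. By minimality of $u$ the endpoint is deterministic, say $b$. Then $f(b-)=0$.

Put $s_{j+1}=s_j+2\varepsilon f(s_j)$, starting near $b$, and let $S_j$ be the hitting time of level $s_j$. By (7.1), $P_w^{o,-2}(\mathcal G_{S_j})\ge c_2>0$. Choose $M$ so that $\int_0^\infty\delta(X_s)^2ds>M$ has probability less than $c_2/2$. The time intervals defining the events $\mathcal G_{S_j}$ are disjoint, so
$$M\ge c\sum_jf(s_j)^4.$$
Thus $\int^bf^3<\infty$.

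**Divergence of $\int f$.** Suppose $\int^bf<\infty$. Fix $s$ near $b$, and choose $s'\uparrow b$ with $f(s')=\min_{[s,s']}f$. Let $\tau$ now be the exit time from $D\cap\{s<x^d<s'\}$, and let $F$ be the event of exiting through level $s'$.

Consider any harmonic transform conditioned to exit through that level. By [BS, Theorem 1.6(i)], its expected lifetime from a point below level $s'-f(s')$ is at most $C\int_s^bf$. For the other starting points, apply [C] to the uniformly Lipschitz cell $\{s'-2f(s')<x^d<s'\}$, which adds at most $Cf(s')^2$.

For $s$ close to $b$, Khasminskii's lemma therefore gives $Ee^{2\beta\tau}\le2$ and $P(\tau\le1)\ge1/2$ for all these transforms. By (6.1), for $t<-1$,
$$\begin{aligned}
w(x,t)E_w^{x,t}[e^{\beta\tau};F]&\le E^x[e^{2\beta\tau}w(X_\tau,t);F]\\
&\le4E^x[w(X_\tau,t);F,\tau\le1]\le4e^\beta w(x,t+1).
\end{aligned}$$

Since $X^d\to b$, for some such $(x,t)$ the path stays above level $s$ with positive probability. On that event $F$ holds and $\tau\to\infty$ as $s'\uparrow b$. This contradicts the last bound. Hence $\int^bf=\infty$. ∎
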